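\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{Rational exponents for cliques from rational exponents for edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\ex(n,K_t,\cF)$ for the largest number of $t$-cliques that an $\cF$-free graph on $n$ vertices can have. English, Halfpap, and Krueger proved that for each $t\geq 2$ and each rational $r\in[1,t]$, some finite family $\cF$ satisfies $\ex(n,K_t,\cF)=\Theta(n^r)$. We give a short, elementary deduction of their theorem from the case $t=2$, which is due to Bukh and Conlon. The lower bound comes from a join of graphs, and the upper bound from counting edges in common neighborhoods. Combined with the recent proof of the rational exponents conjecture, the argument also shows that two forbidden graphs always suffice.
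\end{abstract}

\section{Introduction}\label{sec::intro}

Fix a graph $H$ and a finite family of graphs $\cF$. The generalized Tur\'an number $\ex(n,H,\cF)$, whose systematic study goes back to Alon and Shikhelman~\cite{AS16}, records how many copies of $H$ a graph on $n$ vertices can have if none of its subgraphs belongs to $\cF$. We abbreviate $\ex(n,K_2,\cF)$ to $\ex(n,\cF)$. Following~\cite{EHK24}, an exponent $r$ is \emph{realizable for $H$} when some finite $\cF$ has $\ex(n,H,\cF)=\Theta(n^r)$.

The question of which exponents are realizable for $K_2$ was raised by Erd\H{o}s and Simonovits (see~\cite{E81}). Bukh and Conlon showed that all rationals in the possible range occur.

\begin{theorem}[Bukh, Conlon~\cite{BC18}]\label{thm::BC}
If $\alpha\in[1,2]$ is rational, then some finite family of graphs $\cB$ has $\ex(n,\cB)=\Theta(n^\alpha)$.
\end{theorem}

(At the endpoints one may take $\cB=\{K_{1,2}\}$ and $\cB=\{K_3\}$.) English, Halfpap, and Krueger extended this to all cliques, and our purpose is to give a simpler proof of their result.

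\begin{theorem}[English, Halfpap, Krueger~\cite{EHK24}]\label{thm::main}
If $t\geq 2$ is an integer and $r\in[1,t]$ is rational, then some finite family of graphs $\cF$ has $\ex(n,K_t,\cF)=\Theta(n^r)$.
\end{theorem}

The proof in~\cite{EHK24} rebuilds the argument of Bukh and Conlon with cliques in place of edges. It quotes Spiro's extension~\cite{S22} of the random polynomial construction, proves a supersaturation result for tree-like unions of cliques, designs two kinds of balanced rooted graphs, and combines these in an induction on $t$. English and Spiro~\cite{ES25} adapted that method to arbitrary $H$. Van der Beek and Bishnoi~\cite{BB25} realized all rationals in $[|V(H)|-1,|V(H)|]$ for every $H$ with an edge, using a multipartite random polynomial graph. For $H=K_t$, these two general results reach no exponent below $t-1$, and we know of no earlier proof of all of Theorem~\ref{thm::main} besides the original one.

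We show that the step from edges to cliques needs none of this machinery. Our proof of Theorem~\ref{thm::main} quotes only Theorem~\ref{thm::BC}, which is also the base case of the induction in~\cite{EHK24}. We use its statement alone, and need to know nothing about the graphs in $\cB$.

For the same reason, improvements to Theorem~\ref{thm::BC} can be passed on to cliques. It was recently proved that $\cB$ can be taken to be a single graph~\cite{CJJ26}, and this has the following consequence.

\begin{theorem}\label{thm::two}
In Theorem~\ref{thm::main}, the family $\cF$ can be chosen to have at most two members, and just one if $r\geq t-1$.
\end{theorem}

\subsection{Lower bounds: joins and the graphs they avoid}\label{sec::intro:lower}

Write $r=m+\alpha$ and $t=m+2+s$, where $m,s\geq 0$ are integers and $\alpha\in[1,2]$. Start with a triangle-free, $\cB$-free graph $G_0$ with $\Theta(n^\alpha)$ edges. Join it to $m$ independent sets of linear size, and then add $s$ universal vertices. The result has $\Theta(n^r)$ copies of $K_t$, so what remains is to decide what to forbid.

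Ignore the universal vertices for a moment. We cannot ask that \emph{every} $m$-clique have a $\cB$-free common neighborhood: already for $m=1$, a vertex of high degree in $G_0$ has a large complete bipartite graph in its neighborhood. However, each $(m+2)$-clique contains \emph{one} $m$-set whose common neighborhood is just $G_0$. This weaker property is enough for the upper bound, and the main point of the paper is that it can be expressed by finitely many forbidden subgraphs.

\begin{definition}\label{def::obstruction} \rm
Let $\cB$ be a nonempty finite family of graphs and let $m,s\geq 0$ be integers. An \emph{obstruction} is a graph obtained as the union of
\begin{enumerate}
\item a complete graph on a set $K$ of $m+2$ vertices, and
\item for each $m$-set $S\subseteq K$, a copy $B_S$ of a member of $\cB$ that avoids $S$, together with all edges between $S$ and $B_S$.
\end{enumerate}
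The graphs $B_S$ may overlap each other, and $B_S$ may meet $K\setminus S$. Let $\cJ_m(\cB)$ be the family of all obstructions, and let $\cF_{m,s}(\cB)$ be the family of all vertex-disjoint unions of $s+1$ obstructions.
\end{definition}

If each member of $\cB$ has at most $b$ vertices, then an obstruction has at most $M:=m+2+\binom{m+2}{2}b$ vertices. Hence both families are finite up to isomorphism.

\subsection{Upper bounds: counting all cliques at once}\label{sec::intro:upper}

Deleting a bounded set $X$ from an $\cF_{m,s}(\cB)$-free graph destroys all obstructions. A copy of $K_t$ may have any number of vertices outside $X$, so we must bound the cliques of \emph{every} size in what is left. Putting $K_3$ into $\cB$ takes care of this, since it makes $K_{m+3}$ an obstruction.

Several ingredients have appeared before. Forbidding disjoint copies to make room for universal vertices, and deleting a maximal packing for the upper bound, are familiar from work of Gorgol~\cite{G11} and, for generalized Tur\'an numbers, of Gerbner, Methuku, and Vizer~\cite{GMV19}. Here they play the role of the stepping-up argument in Fitch's hypergraph analogue~\cite{F19} of Theorem~\ref{thm::main}. Counting edges in links is the usual way to bound Tur\'an numbers of suspensions; see~\cite{CGHZ25}. Liu and Dai~\cite{LD26} use it to realize hypergraph exponents, but they restrict every link, and their lower bound is a random algebraic construction. The closest earlier argument is that of Hou and Yang~\cite[Section~3]{HY26}, who deduce the case $t=3$, $1<r<2$ of Theorem~\ref{thm::main} from the Bukh--Conlon families. Their forbidden graphs differ from ours, but their host graph is the one above with $m=0$ and $s=1$.

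\subsection{Definitions, notation and organization}\label{sec::intro:org}

We identify a clique with its vertex set, and count the empty set as a clique. For $S\subseteq V(G)$, the \emph{common neighborhood} $N(S)$ is the set of vertices adjacent to every vertex of $S$; in particular, $N(\emptyset)=V(G)$. The \emph{join} $G\vee G'$ is the disjoint union of $G$ and $G'$ together with all edges between them. Implied constants may depend on everything except $n$.

Section~\ref{sec::tools} contains the upper bound and Section~\ref{sec::constructions} the lower bound. In Section~\ref{sec::main} we combine them to prove Theorem~\ref{thm::main}. Section~\ref{sec::two}, which that proof does not use, proves Theorem~\ref{thm::two}.

\section{Upper bound tools for \texorpdfstring{$K_t$}{Kt}}\label{sec::tools}

Throughout this section and the next, fix integers $m,s\geq 0$, a real number $\alpha\in[1,2]$, and a finite family $\cB$ such that
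\begin{equation}\label{eq::B}
K_3\in\cB \qquad\text{and}\qquad \ex(n,\cB)=\Theta(n^\alpha).
\end{equation}
Put $t=m+2+s$. An obstruction in $G$ amounts to an $(m+2)$-clique $K$ together with a copy of a member of $\cB$ in $G[N(S)]$ for each $m$-set $S\subseteq K$. We may therefore restate Definition~\ref{def::obstruction} as follows.

\begin{observation}\label{obs::free}
A graph $G$ is $\cJ_m(\cB)$-free if and only if every $(m+2)$-clique of $G$ contains an $m$-set $S$ for which $G[N(S)]$ is $\cB$-free.
\end{observation}

\begin{lemma}\label{lem::cliques}
A $\cJ_m(\cB)$-free graph $G$ on at most $n$ vertices has $O(n^{m+\alpha})$ cliques in total.
\end{lemma}

\begin{proof}
There are $O(n^{m+1})$ sets of at most $m+1$ vertices, and $m+1\leq m+\alpha$.

By Observation~\ref{obs::free}, each $(m+2)$-clique consists of an $m$-set $S$ for which $G[N(S)]$ is $\cB$-free, together with an edge of $G[N(S)]$. There are at most $n^m$ choices for $S$, and then $O(n^\alpha)$ choices for the edge by~\eqref{eq::B}.

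There are no larger cliques. Indeed, every $m$-subset of an $(m+3)$-clique has a triangle in its common neighborhood. Since $K_3\in\cB$, any $m+2$ vertices of such a clique would violate Observation~\ref{obs::free}.
\end{proof}

\begin{lemma}\label{lem::upper}
An $\cF_{m,s}(\cB)$-free graph $G$ on $n$ vertices has $O(n^{m+\alpha})$ copies of $K_t$.
\end{lemma}

\begin{proof}
Take a maximal collection of vertex-disjoint obstructions in $G$, and let $X$ be the set of vertices they cover. The collection has at most $s$ members, so $|X|\leq sM$. By maximality, $G-X$ is $\cJ_m(\cB)$-free. Every $t$-clique of $G$ is the union of a subset of $X$ and a clique of $G-X$, so Lemma~\ref{lem::cliques} bounds their number by $2^{sM}\cdot O(n^{m+\alpha})$.
\end{proof}

\section{Constructions for cliques}\label{sec::constructions}

\begin{construction}\label{constr::join}
For large $n$, put $k=\floor{n/t}$. Let $G_0$ be a $\cB$-free graph on $n-mk-s$ vertices with as many edges as possible, and let $I_1,\dots,I_m$ be independent sets of size $k$. Define
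\[
G_1=G_0\vee I_1\vee\dots\vee I_m \qquad\text{and}\qquad G=G_1\vee K_s .
\]
\end{construction}

\begin{prop}\label{prop::lower}
The $n$-vertex graph $G$ of Construction~\ref{constr::join} is $\cF_{m,s}(\cB)$-free and has $\Omega(n^{m+\alpha})$ copies of $K_t$.
\end{prop}

\begin{proof}
Since $G_0$ is triangle-free, an $(m+2)$-clique of $G_1$ has exactly two vertices in $G_0$ and exactly one in each $I_j$. Let $S$ be the set of its $m$ vertices outside $G_0$. The common neighborhood of $S$ in $G_1$ induces $G_0$, which is $\cB$-free. By Observation~\ref{obs::free}, $G_1$ contains no obstruction. Hence every obstruction in $G$ uses one of the $s$ vertices outside $G_1$, and $G$ cannot contain $s+1$ disjoint obstructions.

The graph $G_0$ has at least $n-(t-2)k\geq 2n/t$ vertices, so it has $\Omega(n^\alpha)$ edges by~\eqref{eq::B}. Any edge of $G_0$, one vertex from each $I_j$, and the $s$ vertices of $K_s$ form a $t$-clique. This gives $|E(G_0)|\,k^m=\Omega(n^{m+\alpha})$ copies of $K_t$.
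\end{proof}

\section{Exponents for cliques}\label{sec::main}

Lemma~\ref{lem::upper} and Proposition~\ref{prop::lower} together give the following statement, in which $\alpha$ need not be rational.

\begin{theorem}\label{thm::technical}
Let $m,s\geq 0$ be integers, let $\alpha\in[1,2]$, and let $\cB$ be a finite family of graphs satisfying~\eqref{eq::B}. Then
\[
\ex\bigl(n,K_{m+2+s},\cF_{m,s}(\cB)\bigr)=\Theta(n^{m+\alpha}).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Put $m=\min\{\floor{r}-1,\,t-2\}$, $s=t-2-m$, and $\alpha=r-m$. Then $m,s\geq 0$, and $\alpha$ is a rational in $[1,2]$. Theorem~\ref{thm::BC} gives a finite family $\cB_0$ with $\ex(n,\cB_0)=\Theta(n^\alpha)$. Let $\cB=\cB_0\cup\{K_3\}$. Every graph has a spanning bipartite subgraph with at least half of its edges, so
\[
\tfrac12\,\ex(n,\cB_0)\leq\ex(n,\cB)\leq\ex(n,\cB_0).
\]
Thus $\cB$ satisfies~\eqref{eq::B}, and by Theorem~\ref{thm::technical} the finite family $\cF=\cF_{m,s}(\cB)$ has $\ex(n,K_t,\cF)=\Theta(n^r)$.
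\end{proof}

\section{Two forbidden graphs}\label{sec::two}

Here we replace Theorem~\ref{thm::BC} by the following result. Its proof was found by the model GPT-6 Astra (see~\cite{AB26}) and is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake, and Yepremyan.

\begin{theorem}[\cite{CJJ26}]\label{thm::single}
If $\alpha\in[1,2]$ is rational, then some graph $B$ has $\ex(n,\{B\})=\Theta(n^\alpha)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm::two}]
Define $m$, $s$, and $\alpha$ as in the proof of Theorem~\ref{thm::main}, and take $B$ from Theorem~\ref{thm::single}. As before, $\cB=\{B,K_3\}$ satisfies~\eqref{eq::B}. Let $J$ be the obstruction in which the $B_S$ are copies of $B$, disjoint from each other and from $K$. Let $\cF$ consist of two graphs: the disjoint union of $s+1$ copies of $J$, and the disjoint union of $s+1$ copies of $K_{m+3}$. Both belong to $\cF_{m,s}(\cB)$, so Proposition~\ref{prop::lower} gives the lower bound.

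For the upper bound, let $G$ be an $\cF$-free graph on $n$ vertices. Deleting a maximal packing of copies of $J$, and then one of copies of $K_{m+3}$, removes $O(1)$ vertices and leaves a graph $G'$ containing neither. Each $(m+2)$-clique of $G'$ contains an $m$-set $S$ whose common neighborhood in $G'$ does not contain $|V(J)|$ disjoint copies of $B$. Otherwise we could embed $J$ by choosing the $B_S$ one at a time, since fewer than $|V(J)|$ vertices have to be avoided at each step. Such a neighborhood becomes $B$-free after the deletion of $O(1)$ vertices, so it spans $O(n^\alpha)+O(n)=O(n^\alpha)$ edges. Hence $G'$ has $O(n^{m+\alpha})$ cliques of size $m+2$. It has $O(n^{m+1})$ smaller cliques and no larger ones, so $G$ has $O(n^{m+\alpha})$ copies of $K_t$, as in Lemma~\ref{lem::upper}.

Finally, if $r\geq t-1$, then $s=0$ and $t=m+2$. Our bound on the number of $(m+2)$-cliques used only the absence of $J$, so $\cF=\{J\}$ suffices.
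\end{proof}

\end{document}
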